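\documentclass[12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\BU}{\mathrm{BU}}
\newcommand{\MUP}{\mathrm{MUP}}
\newcommand{\ch}{\mathrm{ch}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\colim}{colim}

\title{Complex cobordism and Quillen's theorem in~homotopy~type~theory}
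\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct periodic complex cobordism in homotopy type theory, and prove the
theorem of Milnor and Quillen that its coefficients are the Lazard ring and its
formal group law is universal. The main step is a method for delooping outside
the stable range: from a suitable formal group law we build Postnikov towers
with polynomial homology, controlling each by its double loop space. The proof
uses no manifolds, vector bundles or Steenrod operations, and assumes neither
choice, excluded middle nor Whitehead's principle.
\end{abstract}

\maketitle

\section{Introduction}

A cohomology theory is given by a type with an infinite sequence of deloopings.
W\"arn \cite{warn} proves directly that an $n$-connected, $2n$-truncated pointed
type has a unique delooping (see also \cite{highergroups}), and on this basis
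sets up Eilenberg--MacLane spaces and cohomology operations. Outside this range
a delooping need not exist, and need not be unique. Can we nevertheless reach
the other cohomology theories of algebraic topology? We show that we can reach
complex cobordism, on which chromatic homotopy theory is founded. We define a
pointed type $\MUP$ with $\MUP \simeq \Omega^2\MUP$, representing a complex
oriented cohomology theory, and prove that the map classifying its formal group
law gives an isomorphism
\[ L[\beta^{\pm1}] \cong \pi_*\MUP, \]
where $L$ is the Lazard ring and $\beta$ has degree $2$ (Theorem~\ref{main}).

Synthetic homotopy theory now includes the Hurewicz theorem \cite{hurewicz}, the
Steenrod squares \cite{steenrod}, Serre's finiteness theorem \cite{serre}, Euler
classes \cite{euler}, and the Serre spectral sequence \cite{floris} with its
products \cite{kryazhev}. We know of no earlier treatment of complex cobordism.
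There are two difficulties. The classical definition uses unitary groups or
manifolds. The classical computation uses the Adams spectral sequence
\cite{milnor,quillen69} or geometric power operations \cite{quillen71}.

For the definition we follow Snaith \cite{snaith79,snaith81}. He showed that
inverting the Bott element in the suspension spectrum of $\K(\Z,2)$ gives
$K$-theory, and that doing the same to $\BU$ gives periodic cobordism. For the
computation we reverse an argument of Wilson and Ravenel--Wilson
\cite{wilson,rw}. They take cobordism and its homotopy groups as known, and
compute the homology of its spaces by repeated delooping. We run such an
induction before the spaces exist, and use it to construct their Postnikov
sections from the formal group law alone (Theorem~\ref{towers}). The new step
takes place in the first degree where the homology of a Postnikov section has
torsion, which is where the next $k$-invariant has to be found. Finally we
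compare these sections with Snaith's construction. As far as we know, the
resulting proof is also new classically.

\subsection*{Notation}

We work in the type theory of \cite{hottbook}, with pushouts as the only higher
inductive types. Existence means mere existence unless we give a construction,
and maps are called equal when they are merely equal. A map is $N$-connected
when its fibres are. We write $(a:A)\times B\,a$ for $\Sigma$-types, $Y_+$ for
$Y+1$, and $\Omega^2_0X$ for the component of $\refl$ in $\Omega^2X$. For a
connected graded ring $A$, we write $QA$ for the group of indecomposables. We
use cohomology and cup products as in \cite{cohomology}. We put
$P\coloneqq\K(\Z,2)$, so that $H^*(P^N)=\Z[x_1,\dots,x_N]$ by the Gysin
sequence, and write $\gamma_I$ for the homology class dual to the monomial
$x^I$. The generator of $H^2(S^2)$ is $t : S^2\to P$. We identify
$\Omega^2\K(M,j+2)$ with $\K(M,j)$ so that the adjoint of a class $a$ is
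$t\times a$.

\section{Homology}

We want to compute with homology as one does classically. This is possible for
types that can be approximated by finite complexes, by which we mean finite CW
complexes in the sense of \cite{cellular}.

\begin{defi}
A type $Y$ is \emph{of finite type} if for every $N$ there is an $N$-connected
map from a finite complex to $Y$.
\end{defi}

Recall that finite complexes are closed under pushouts \cite{cw}. A map from a
finite complex of dimension at most $N+1$ lifts along any $N$-connected map, and
the lift is unique if the dimension is at most $N$.

We will need the Ganea filtration of a pointed connected type $B$. Let $J_s(b)$
be the join of $s+1$ copies of $\pt=b$, and put $J_s\coloneqq J_s(\pt)$ and
$B_s\coloneqq(b:B)\times J_s(b)$. Using transport, we can write $J_s(b)$ as the
pushout of
\begin{equation}\label{ganea}
J_{s-1}(b)\longleftarrow J_{s-1}\times(\pt=b)\longrightarrow(\pt=b).
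\end{equation}
Summing over $b$, we see that $B_s$ is the cofibre of $J_{s-1}\to B_{s-1}$. We
have $B_0\simeq1$ and $B_1\simeq\Sigma\Omega B$, and $B_s\to B$ is
$(s-1)$-connected. The next lemma is a variant of results of Barton and Campion
\cite{serre}.

\begin{lemma}\label{ft}
Types of finite type are closed under pushouts and $\Sigma$-types. If $B$ is
pointed and connected and $\Omega B$ is of finite type, then so is $B$. In
particular $\K(\Z,j)$ is of finite type for $j\ge1$.
\end{lemma}
\begin{proof}
Given a span, choose $N$-connected approximations of its terms, the middle one
of dimension at most $N+1$. Lift the two legs and take the pushout. For
$\Sigma$-types we may replace the base by a finite complex, and then induct on
its cells using the flattening lemma. If $\Omega B$ is of finite type, it follows
that each $B_s$ is, and hence $B$. For the last claim, start from
$\K(\Z,1)\simeq S^1$.
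\end{proof}

Reduced homology is defined by
$\tilde H_j(Y)\coloneqq\colim_i\pi_{j+i}(Y\wedge\K(\Z,i))$. It takes cofibre
sequences to long exact sequences \cite{graham} and satisfies the Hurewicz
theorem \cite{hurewicz}. The relative Hurewicz theorem for maps of simply
connected types follows by Blakers--Massey \cite{bm}. We write $H_*(Y,Y')$ for the
reduced homology of the cofibre of $Y'\to Y$. The cup product and the symmetric
monoidal structure of the smash product \cite{smash} give cross products in the
usual way. A class $a: Y\to\K(M,j)$ induces a map
$\langle a,-\rangle:H_j(Y)\to H_j(\K(M,j))\cong M$.

\begin{lemma}\label{uct}
Let $Y$ and $Y'$ be of finite type.
\begin{enumerate}
\item[(a)] $H_j(Y)$ is finitely presented. The map $H^j(Y;M)\to\Hom(H_j(Y),M)$
is surjective, and it is bijective if $H_{j-1}(Y)$ is free or $M$ is divisible.
\item[(b)] Suppose $Y$ and $Y'$ are pointed, $Y$ is $c$-connected with $c\ge-1$,
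and $H_j(Y')$ is free for $j<N$. Then
$\tilde H_*(Y)\otimes\tilde H_*(Y')\to\tilde H_*(Y\wedge Y')$ is an isomorphism
in degrees at most $N+c$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $Y$ and $Y'$ are finite complexes. Let $C$ be the cellular
chain complex of $Y$, whose differentials are matrices of degrees. Filtering by
skeleta identifies $H_*(Y)$ with the homology of $C$, and $H^*(Y;M)$ with that of
$\Hom(C,M)$ \cite{cellular}. Now (a) follows from Smith normal form.

For (b), replace $Y'$ by its $N$-skeleton. This changes neither side in the
stated range, and makes $H_*(Y')$ free. Both sides are then exact in $Y$ and
agree on spheres, so we can induct on the cells of $Y$.
\end{proof}

Call $Y$ \emph{$n$-even} if it is simply connected and of finite type, $H_j(Y)=0$
for odd $j\le2n+1$, and $H_j(Y)$ is free for $j\le2n$.

\begin{lemma}\label{skeleta}
If $Y$ is $n$-even, there are finite complexes
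$1=Y^{(0)}\to\dots\to Y^{(n)}$ over $Y$ such that $Y^{(d)}\to Y$ is
$2d$-connected and $Y^{(d)}$ is obtained from $Y^{(d-1)}$ by attaching one
$2d$-cell for each element of a basis of $H_{2d}(Y)$.
\end{lemma}
\begin{proof}
Given $Y^{(d-1)}\to Y$, the relative Hurewicz theorem identifies $\pi_{2d-1}$ of
its fibre with $H_{2d}(Y)$. Attach cells along a basis. Then
$H_j(Y,Y^{(d)})=0$ for $j\le2d+1$, so the new map is $2d$-connected.
\end{proof}

By uniqueness of lifts, the \emph{skeleta} $Y^{(d)}$ are functorial in $Y$ up to
mere equality.

\section{Delooping twice}

What does the homology of $\Omega^2B$ tell us about that of $B$? We first
consider a single loop. The counit $\Sigma\Omega B\to B$ induces the
\emph{suspension} $\sigma:\tilde H_j(\Omega B)\to H_{j+1}(B)$. Every class $u$ in
its image is primitive: the diagonal sends it to $u\times1+1\times u$. The Ganea
filtration gives a spectral sequence converging to $H_*(B)$, with
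$E^1_{s,t}=H_{s+t}(B_s,B_{s-1})$. We identify part of it, following Rothenberg
and Steenrod \cite{rs}.

\begin{lemma}\label{bar}
Let $B$ be pointed and simply connected, with $\Omega B$ of finite type. Suppose
the ring $A\coloneqq H_*(\Omega B)$ is additively free in degrees less than $N$.
Then $E^2_{s,t}\cong\Tor^A_{s,t}(\Z,\Z)$ for $t<N$, and
$E^2_{1,t}\cong(QA)_t$ for $t\le N$, with edge map $\sigma$. Moreover, a product
of $s$ cohomology classes of positive degree vanishes on $B_{s-1}$.
\end{lemma}
\begin{proof}
Put $C_{s,t}\coloneqq H_{s+t}(J_s,J_{s-1})$. Since $\Omega B$ acts by transport,
this is a complex of right $A$-modules. Each map $J_{s-1}\to J_s$ with $s\ge1$ is
null, so the complex is a resolution of $\Z$, with $C_0=A$.

By \eqref{ganea}, the cofibre of $J_{s-1}\to J_s$ is
$\Sigma J_{s-1}\wedge(\Omega B)_+$, with $\Omega B$ acting on the last factor.
Its map to $B_s/B_{s-1}\simeq\Sigma J_{s-1}$ is the projection. So
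Lemma~\ref{uct}(b) gives $C_s\cong E^1_s\otimes A$ and
$E^1_s\cong C_s\otimes_A\Z$ for $t\le N$. Since
$J_s\simeq\Sigma(J_{s-1}\wedge\Omega B)$, the same lemma shows by induction that
$E^1_{s,t}$ is free for $t<N$. Hence $C$ is a free resolution in that range, which
gives the first claim. The second follows by tensoring the exact sequence
$C_2\to C_1\to\tilde H_*(\Omega B)\to0$ with $\Z$.

For the last claim, represent the classes by pointed maps $v_1,\dots,v_s$. The cup
product factors through the smash product, so there is a map from the join
$(v=0)*(v'=0)$ to $vv'=0$. By induction we get
$J_{s-1}(b)\to(v_1(b)\cdots v_s(b)=0)$ for all $b$.
\end{proof}

For the rest of this section, let $B$ be a pointed $2$-connected type such that
$G\coloneqq\Omega^2B$ is of finite type, and put $U\coloneqq\Omega B$. Let
$n\ge1$, and assume that $A\coloneqq H_*(G)$ agrees in degrees less than $2n$ with
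a polynomial ring on finitely many generators $g_i$, of positive even degrees
less than $2n$. We assume nothing about $A_{2n}$, which will usually have torsion.

\begin{lemma}\label{once}
In degrees at most $2n$, the ring $H_*(U)$ is the exterior algebra on the classes
$u_i\coloneqq\sigma g_i$. For $1\le d\le n$, the map $\sigma$ embeds $(QA)_{2d}$
in $H_{2d+1}(U)$ as a complement to the decomposables.
\end{lemma}
\begin{proof}
We induct on $n$. By the inductive hypothesis and Lemma~\ref{uct}(a), there are
integral classes $z_i$ with $\langle z_i,u_j\rangle=\delta_{ij}$. For a set $I$ of
indices, let $u_I$ and $z_I$ be the ordered products, and call their degree the
degree of $I$. As the $u_i$ are primitive, $\langle z_I,u_J\rangle$ is zero for
$|I|>|J|$, and is $\pm\delta_{IJ}$ for $|I|=|J|$. So any $r$ of the classes $z_I$
in one degree map the span of the corresponding $u_I$ isomorphically onto $\Z^r$.

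Consider the spectral sequence for $U$. By Lemma~\ref{bar} and the Koszul
resolution, $E^2_{s,t}$ is free for $t<2n$, with one basis element for each $I$ of
size $s$ and degree $s+t$. We will use three times that a surjection onto $\Z^r$
from a group with $r$ generators is an isomorphism.

First let $j\le2n$. The spectral sequence shows that $H_j(U)$ has as many
generators as there are sets $I$ of degree $j$. So the $u_I$ form a basis, and the
$z_I$ detect all classes. The elements $u_i^2$ and $u_iu_{i'}+u_{i'}u_i$ are
primitive, so they pair to zero with $z_I$ for $|I|\ge2$. In even degree there are
no other $I$, so these elements vanish whenever their degree is at most $2n$. This
proves the first claim.

Next, the cokernel of $\sigma$ in degree $2n+1$ is built from subquotients of
$E^2_{s,2n+1-s}$ with $s\ge2$. Every $I$ of degree $2n+1$ has $|I|\ge2$, so $z_I$
vanishes on $U_1$. Hence the $u_I$ form a basis of this cokernel. They also span
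the decomposables: a decomposable word of degree $2n+1$ has at least three
letters, so it can be reordered by the relations just proved.

It remains to see that $\sigma$ is injective on $(QA)_{2n}$. Let $m=2n+2$, and let
$D$ be the image of $H_m(U,U_1)$ in $H_m(U,U_2)$. For $s\ge3$, the spectral
sequence of the pair $(U,U_1)$ has the same groups $E^2_{s,m-s}$ as that of $U$.
So $D$ has $r$ generators, where $r$ counts the sets $I$ of degree $m$ with
$|I|\ge3$. The corresponding $z_I$ vanish on $U_2$, so they lift to $H^m(U,U_2)$
and define a map $D\to\Z^r$. The composite $H_m(U)\to D\to\Z^r$ is surjective.
Therefore $D\cong\Z^r$, and $H_m(U)\to D$ is surjective. It follows that
$H_m(U,U_1)$ is generated by the images of $H_m(U)$ and $H_m(U_2,U_1)$. So the
kernel of $H_{2n+1}(U_1)\to H_{2n+1}(U)$ is the image of $d^1$, which consists of
the decomposables of $A_{2n}$.
\end{proof}

\begin{theorem}\label{twice}
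In degrees at most $2n+1$, the group $H_*(B)$ is additively isomorphic to a
polynomial ring on generators of degrees $\deg g_i+2$. For $1\le d\le n$, the map
$\sigma^2:(QA)_{2d}\to H_{2d+2}(B)$ is split injective.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{bar} to $B$, with $N=2n+1$. For $t\le2n$, the group $E^2_{s,t}$
is $\Tor$ over an exterior algebra on odd generators. It is free, with the same
ranks as a polynomial ring on generators of bidegrees $(1,\deg u_i)$, and so
vanishes in odd total degree. By Lemma~\ref{once},
$E^2_{1,2d+1}\cong(QA)_{2d}$ for $d\le n$.

Consider a later differential with an end in total degree at most $2n+2$. One of
its ends has odd total degree. That end has total degree at most $2n+1$, or else
total degree $2n+3$ and $s\ge3$. Either way it has $t\le2n$ and is zero. So
$E^2=E^\infty$ in total degrees at most $2n+2$. The first claim follows, and
$\sigma^2$ is injective with free cokernel of finite rank.
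\end{proof}

\section{Formal group laws}

To apply Theorem~\ref{twice} again, we need to know that $H_*(B)$ is polynomial as
a ring. In this section we describe algebraically what this ring should be.

Let $R=\bigoplus_{j\in\Z}R_j$ be a commutative graded ring with each $R_j$ free of
finite rank. We think of $R_j$ as a homotopy group of degree $2j$. Let
$F=\sum a_{ij}x^iy^j$ be a commutative formal group law with
$a_{ij}\in R_{i+j-1}$, and let $\exp x=\sum_{i\ge1}\varepsilon_ix^i$ be its
exponential over $R\otimes\Q$.

\begin{defi}
Put $b(x)=\sum_{i\ge1}b_ix^i$, and let $\Gamma$ be the quotient of
$R[b_1,b_2,\dots]$ by the coefficients of $b(x+y)-F(b(x),b(y))$. We call $(R,F)$
\emph{admissible} if $\Gamma$ is torsion-free.
\end{defi}

Give $b_i$ \emph{weight} $1$ and \emph{degree} $i$, and give $R_j$ weight $-j$ and
degree $0$. The part $\Gamma^k_d$ of weight $k$ and degree $d$ is finitely
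presented. Rationally $b(x)=\exp(b_1x)$, so $\Gamma\otimes\Q=(R\otimes\Q)[b_1]$.
In the admissible case, $b_i\mapsto\varepsilon_i$ therefore identifies
$\Gamma^k_d$ with a lattice in $R_{d-k}\otimes\Q$.

We recall the facts we need about the Lazard ring $L$, which carries the universal
law \cite{lazard,hazewinkel}. It is a polynomial ring on elements $a_j\in L_j$,
$j\ge1$, and $L\otimes\Q=\Q[\varepsilon_2,\varepsilon_3,\dots]$. Modulo a prime
$p$, the generator $a_{p^i-1}$ may be replaced by the coefficient $v_i$ of
$x^{p^i}$ in the $p$-series $[p](x)$. Over any ring, a symmetric homogeneous
$2$-cocycle of degree $n\ge2$ is a multiple of the primitive integer polynomial
proportional to $(x+y)^n-x^n-y^n$.%
\footnote{In each degree these facts concern integer matrices, and their proofs
are constructive. The same goes for the commutative algebra below, which takes
place in polynomial rings over discrete fields.}

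\begin{lemma}\label{admissible}
The law $x+y+\beta xy$ over $\Z[\beta^{\pm1}]$ and the universal law over $L$ are
admissible.
\end{lemma}
The second statement is implicit in \cite{rw}. We give a proof without topology.
\begin{proof}
In the first case the relation says that $1+\beta b(x)$ takes sums to products.
So $\Gamma$ is free over $\Z[\beta^{\pm1}]$ on $1$ and the divided powers
$\beta b_i$.

In the second case, consider the part of $b(x+y)-F(b(x),b(y))$ of degree $n$.
Modulo the coefficients of lower degree, it is a symmetric $2$-cocycle, since $F$
is commutative and associative. So the relations are generated by bihomogeneous
elements $r_n\in\Z[a_1,\dots,a_{n-1},b_1,\dots,b_n]$, one for each $n\ge2$. We
claim that $r_2,\dots,r_n$ is a regular sequence in this ring modulo any prime
$p$. Then $\dim\Gamma^k_d\otimes\F_p$ is independent of $p$, so $\Gamma^k_d$ is
free.

Twice the degree minus the weight is a positive grading on the $2n-1$ variables.
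Let $p^l$ be the largest power of $p$ not exceeding $n$. Add to $r_2,\dots,r_n$
the following $n$ homogeneous elements: the $a_j$ with $j<n$ and $j+1$ not a power
of $p$; the element $b_{p^l}$; and, for $1\le i\le l$, the difference between a
power of $v_i$ and a power of $b_{p^{l-i}}$.

Take a common zero over $\overline{\F}_p$, and suppose that $b_1,\dots,b_n$ are
not all zero there. The leading term of $b(x)$ is additive, so it is
$b_{p^j}x^{p^j}$ for some $j<l$. We have $[p](b(x))\equiv b(px)=0$ modulo
$x^{n+1}$, so $[p](x)$ has no terms of order at most $p^{l-j}$. Thus $v_{l-j}=0$,
which forces $b_{p^j}=0$, a contradiction. So all $b_i$ vanish, and then all $v_i$
and $a_j$ vanish. By the Nullstellensatz, our $2n-1$ elements generate an ideal
containing a power of each variable. Hence they form a regular sequence, by the
graded form of \cite[Corollary~17.7]{eisenbud}.
\end{proof}

From now on $(R,F)$ is admissible. Fix a weight $k\in\Z$, which we often omit from
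the notation. For $d\ge1$ put
\[ V_d\coloneqq R_{d-k}\otimes\Q,\qquad
\Lambda_d\coloneqq b_1\Gamma^{k-1}_{d-1},\qquad\text{so that}\qquad
R_{d-k}\subseteq\Lambda_d\subseteq\Gamma_d\subseteq V_d. \]

A \emph{test series} of weight $k$ is a power series $f\in R[[y_1,\dots,y_N]]$
without constant term, whose coefficient of $y^I$ lies in $R_{|I|-k}$. It stands
for a class of degree $2k$ on $P^N$, in the cohomology theory we hope to build.
Its \emph{character} is
\[ \chi(f)\coloneqq f(\exp x_1,\dots,\exp x_N)=\sum_{d\ge1}\chi_d(f),\qquad
\chi_d(f)\in H^{2d}(P^N;V_d). \]
An integer matrix gives a map $\lambda:P^{N'}\to P^N$. Substituting the
corresponding $F$-sums into $f$ gives a test series $\lambda^*f$, and
$\chi(\lambda^*f)=\lambda^*\chi(f)$.

\begin{defi}
The group $\HH_d=\HH^k_d$ is generated by symbols $f_*u$, where $f$ is a test
series in $N\ge0$ variables and $u\in H_{2d}(P^N)$. The symbols are additive in
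$u$ and satisfy $(\lambda^*f)_*u=f_*(\lambda_*u)$.
\end{defi}

We make $\HH=\bigoplus_d\HH_d$ a connected, commutative and cocommutative Hopf
algebra. The coproduct comes from the diagonal of $P^N$. The product of $f_*u$ and
$f'_*u'$ is $(f(y)+f'(y'))_*(u\times u')$, where $y$ and $y'$ are disjoint sets of
variables. This is a form of the algebraic Hopf ring of \cite{rw}.

A homomorphism $\HH_d\to M$ is the same as a family of classes
$\delta_f\in H^{2d}(P^N;M)$ with $\delta_{\lambda^*f}=\lambda^*\delta_f$. In
particular we have $\chi_d:\HH_d\to V_d$. It vanishes on decomposables, since
$\chi(f)$ is additive in $f$.

\begin{lemma}\label{poly}
The map $\chi_d$ identifies $Q\HH_d$ with $\Gamma_d$. The ring $\HH$ is
polynomial, and $\HH\otimes\Q$ is the Hopf algebra $\Sym(\bigoplus_dV_d)$ with
each $V_d$ primitive.
\end{lemma}
\begin{proof}
Modulo decomposables, $f_*u$ is additive in $f$. So we can define a map $\kappa$
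to $Q\HH_d$, on polynomials in the $b_i$ of weight $k$ and degree $d$, by
\[ \kappa(r\,b_{i_1}\cdots b_{i_m})\coloneqq(r\,y_1\cdots y_m)_*\gamma_{(i_1,\dots,i_m)}. \]
We claim that for $|I|=d$,
\begin{equation}\label{coefficient}
f_*\gamma_I=\kappa\bigl(\text{the coefficient of $x^I$ in }f(b(x_1),\dots,b(x_N))\bigr)
\quad\text{in }Q\HH_d.
\end{equation}
Note that $f_*\gamma_J=0$ whenever $J_i=0$ and $y_i$ divides $f$. Indeed,
$\gamma_J$ then comes from a coordinate subspace on which $f$ is pulled back from
$P^0$. A monomial is the pullback of some $r\,y_1\cdots y_m$ along a map that
repeats or omits coordinates, so \eqref{coefficient} holds for monomials. A series
$y^Jg(y)$ with $|J|=d+1$ is likewise a pullback of $y'_1\cdots y'_{d+1}g(y)$, so
for it both sides vanish. Every $f$ is a finite sum of series of these two kinds.

Apply \eqref{coefficient} to $r\,F(y_0,y_1)y_2\cdots y_m$, which is the pullback
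of $r\,y_1\cdots y_m$ along the map adding two coordinates. We find that $\kappa$
takes the same values on the coefficients of
\[ r\,F(b(x_0),b(x_1))b(x_2)\cdots b(x_m)\qquad\text{and}\qquad
r\,b(x_0+x_1)b(x_2)\cdots b(x_m). \]
So $\kappa$ factors through $\Gamma_d$, and it is surjective by
\eqref{coefficient}. The composite $\chi_d\kappa$ is the inclusion of $\Gamma_d$
in $V_d$, which proves the first claim.

The coordinates of the $\chi_d$ are primitive elements of the dual of
$\HH\otimes\Q$. By transposition they give a map of Hopf algebras
$\HH\to\Sym(\bigoplus V_d)$, inducing $\chi_d$ on indecomposables. Lifts of bases
of the $\Gamma_d$ generate $\HH$, and their images generate the target freely.
\end{proof}

In particular, a primitive element of $\HH_d$ is determined by its image under
$\chi_d$. In degree $1$ we have $\HH_1\cong R_{1-k}$. For $d\ge2$, define
\[ \sigma^2:\HH^{k-1}_{d-1}\to\HH^k_d,\qquad f_*u\mapsto(y_0f)_*(\gamma_1\times u). \]
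Its values are primitive, and $\chi_d\sigma^2=\chi_{d-1}$. So it embeds
$Q\HH^{k-1}_{d-1}\cong\Lambda_d$ in the primitives. The next lemma is the
integrality statement on which the construction depends. Its proof is modelled on
Dwork's lemma for Witt vectors, see \cite{hazewinkel}.

\begin{lemma}\label{primitives}
For $d\ge2$, every primitive element of $\HH_d$ is in the image of $\sigma^2$.
\end{lemma}
\begin{proof}
We must show that $\chi_d$ sends primitives into $\Lambda_d$. It suffices to do so
after localising everything at a prime $p$.

Differentiating the defining relation at $y=0$ shows that $b_1$ divides $b'(x)$.
So $ib_i=0$ in $\Gamma/(b_1)$. In this ring we therefore have
$b(x)=\tilde b(x^p)$, where $\tilde b(x)=\sum b_{pi}x^i$. Since
$(x+y)^{pi}\equiv(x^p+y^p)^i$ modulo $pi$, we also have
$\tilde b(x^p+y^p)=b(x+y)$. So $\tilde b$ satisfies the defining relation, and
there is an $R$-algebra map $\Gamma\to\Gamma/(b_1)$ with $b_i\mapsto b_{pi}$.

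It restricts to maps $\Gamma_d\to\Gamma_{pd}/\Lambda_{pd}$. Lift these to maps
$w:\Gamma_d\to\Gamma_{pd}$, and extend them to $V_d\to V_{pd}$. Since $pb_p=0$
modulo $b_1$, we have $pw(\Lambda_d)\subseteq\Lambda_{pd}$. Let $\psi$ be the
substitution $x_i\mapsto x_i^p$. For any test series $f$, we have
$\chi(f)=f(b(x_1),\dots,b(x_N))$, and so
\begin{equation}\label{dwork}
\chi_d(f)-w\psi\,\chi_{d/p}(f)\quad\text{has coefficients in }\Lambda_d.
\end{equation}
Here and below, terms with a fractional index are zero.

Choose bases of the $\Lambda_d$. For a polynomial $c$ with coefficients in $V_d$,
let $c^{[q]}$ be the result of raising each of its coordinates to the power $q$.
Define $c_d(f)$ recursively by
$\chi_d=\sum_{j\ge0}w^j\bigl(c_{d/p^j}^{[p^j]}\bigr)$. Then
\[ c_d=(\chi_d-w\psi\,\chi_{d/p})+
\sum_{j\ge1}w^j\Bigl((\psi c_{d/p^j})^{[p^{j-1}]}-c_{d/p^j}^{[p^j]}\Bigr). \]
We claim that $c_d(f)$ has coefficients in $\Lambda_d$. The first term does, by
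\eqref{dwork}. By induction the lower $c$ have integral coordinates, so
$\psi c\equiv c^{[p]}$ modulo $p$, and the $j$th bracket is divisible by $p^j$.
Since $pw$ preserves the lattices $\Lambda$, the claim follows.

By construction, $c_d$ is $\chi_d$ plus a combination of products of two or more
coordinates of lower characters. So it defines a homomorphism
$\HH_d\to\Lambda_d$, which agrees with $\chi_d$ on primitives.
\end{proof}

The last lemma of this section is an instance of Borel's argument on Hopf
algebras, see \cite{mm}.

\begin{lemma}\label{dual}
Let $s_1,\dots,s_m$ be a homogeneous basis of the primitives of $\HH$ in degrees
at most $n$. Let $c_i$ be an integral functional on $\HH$, of the same degree as
$s_i$, with $c_i(s_j)=\delta_{ij}$. Then the monomials of degree $d$ in the $c_i$
form a basis of $\Hom(\HH_d,\Z)$, for each $d\le n$.
\end{lemma}
\begin{proof}
By Lemma~\ref{poly} there are the right number of monomials. So it suffices to
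show that they are linearly independent modulo each prime $p$. The graded dual of
$\HH\otimes\F_p$ is reduced, as it consists of families of polynomials over
$\F_p$. The transpose $D_i$ of multiplication by $s_i$ is a derivation of it. The
matrix $(D_ic_j)$ is unitriangular when ordered by degree, and hence invertible.

Let $g(c_1,\dots,c_m)=0$ be a homogeneous relation of positive degree, and suppose
there are none of lower degree. Applying the $D_i$, we see that all partial
derivatives of $g$ are relations, so they are zero. Then $g$ is the $p$th power of
a polynomial, which is a relation by reducedness. So $g=0$.
\end{proof}

\section{Delooping towers}

We now look for types with homotopy groups $R$ and homology $\HH$. We build
rational characters into the definition, since they will determine maps into these
types.

\begin{defi}
A \emph{tower} of weight $k$ and height $n$ consists of pointed maps
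$\varphi_d:X_{d-1}\to\K(V_d/R_{d-k},2d)$ for $1\le d\le n$, where
$X_0\coloneqq1$ and
\[ X_d\coloneqq(x:X_{d-1})\times(a:\K(V_d,2d))\times(\varphi_d\,x=a\bmod R_{d-k}). \]
We denote the tower by $X\coloneqq X_n$, and write $\ch_d\in H^{2d}(X;V_d)$ for the
class given by $a$. The \emph{character} of $g:Y\to X$ is the tuple
$(g^*\ch_d)_{d\le n}$.
\end{defi}

The fibre of $X_d\to X_{d-1}$ is $\K(R_{d-k},2d)$. So $X$ is simply connected,
$2n$-truncated and of finite type. Its odd homotopy groups vanish, and $\ch_d$
identifies $\pi_{2d}X$ with $R_{d-k}$. A map $g:Y\to X_{d-1}$ has a lift to $X_d$
on which $\ch_d$ is a given class $a$ if and only if $g^*\varphi_d=a\bmod R$.

\begin{lemma}\label{detect}
Let $Y'$ be of finite type, with $H_j(Y')=0$ for odd $j<2n$.
\begin{enumerate}
\item[(a)] Two maps $Y'\to X$ with the same character are equal.
\item[(b)] Let $Y$ be of finite type, and let $q:Y'\to Y$ be surjective on homology
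in degrees at most $2n$. If $a$ is a tuple of classes on $Y$ and $q^*a$ is the
character of a map $Y'\to X$, then $a$ is the character of a map $Y\to X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the map from $Y'\to X_d$ to
$(Y'\to X_{d-1})\times(Y'\to\K(V_d,2d))$. Its inhabited fibres are equivalent to
$Y'\to\K(V_d/R_{d-k},2d-1)$, which is connected by Lemma~\ref{uct}(a). This gives
(a) by induction.

For (b), suppose we have $g:Y\to X_{d-1}$ with character $(a_1,\dots,a_{d-1})$. By
(a), $gq$ is the projection of the given map. So $q^*$ kills
$g^*\varphi_d-(a_d\bmod R)$. By Lemma~\ref{uct}(a) this class is zero, and $g$
lifts.
\end{proof}

\begin{defi}
A tower $X$ is \emph{oriented} if, for each test series $f$ of its weight,
$(\chi_d(f))_{d\le n}$ is the character of a map $P^N\to X$.
\end{defi}

By Lemma~\ref{detect}(a) this map is unique, and we call it $f$ too. For the same
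reason $\lambda^*f$ is $f\lambda$. So the symbols $f_*u$ acquire their usual
meaning, and we get maps $\rho:\HH_d\to H_{2d}(X)$ that respect diagonals. Also
$\langle\ch_d,\rho(s)\rangle=\chi_d(s)$ for $d\le n$.

\begin{lemma}\label{loop}
If $X$ is an oriented tower of weight $k$ and height $n\ge1$, then $\Omega^2_0X$ is
an oriented tower of weight $k-1$ and height $n-1$, and $\sigma^2\rho=\rho\sigma^2$.
\end{lemma}
\begin{proof}
Looping preserves pullbacks, $\Omega^2_0X_1$ is contractible, and the fibres of
$\Omega^2X_{d+1}\to\Omega^2X_d$ are connected for $d\ge1$. So $\Omega^2_0X$ is a
tower, with characters $\Omega^2\ch_{d+1}$.

Let $f$ be a test series of weight $k-1$. The restriction of
$y_0f:P\times P^N\to X$ to $S^2\times P^N$ has character $t\times\chi(f)$. By
Lemma~\ref{detect} it factors through $S^2\wedge P^N$. The adjoint map
$P^N\to\Omega^2_0X$ has character $\chi(f)$. Since $t$ sends the fundamental class
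to $\gamma_1$, we also get $\sigma^2f_*u=(y_0f)_*(\gamma_1\times u)$.
\end{proof}

\begin{theorem}\label{towers}
Let $X$ be an oriented tower of weight $k$ and height $n$.
\begin{enumerate}
\item[(a)] There is a map $\mu:X\times X\to X$ with
$\mu^*\ch_d=\ch_d\times1+1\times\ch_d$ for all $d\le n$. The map $\rho$ is
multiplicative with respect to any such $\mu$.
\item[(b)] $X$ is $n$-even, and $\rho:\HH_d\to H_{2d}(X)$ is an isomorphism for
$d\le n$.
\item[(c)] If $s\in\HH_{n+1}$ and $\rho(s)=0$, then $\chi_{n+1}(s)\in R_{n+1-k}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We induct on $n$, for all $k$ at once. The case $n=0$ holds since
$\HH_1\cong R_{1-k}$. Let $n\ge1$. The inductive hypothesis applies both to
$X'\coloneqq X_{n-1}$ and to $G\coloneqq\Omega^2_0X$.

We first prove (a). Let $\mu'$ be a multiplication on $X'$ as in (a). It is unital
by Lemma~\ref{detect}(a). Since $X$ is oriented, the composite of
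$\rho:\HH_n\to H_{2n}(X')$ with $\varphi_n$ is $\chi_n\bmod R$, so it vanishes on
decomposables. By (b) for $X'$, it follows that $\varphi_n$ vanishes on all
products of homology classes of positive degree. By Lemma~\ref{uct}, this says that
$\mu'^*\varphi_n=\varphi_n\times1+1\times\varphi_n$. So $\mu'$ lifts to a map $\mu$
as required. For any such $\mu$, the maps $\mu\circ(f\times f')$ and $f(y)+f'(y')$
have the same character, so $\rho$ is multiplicative.

Next we compute the homology of $X$ additively. The characters of $G$ are additive
for composition of loops. So by (a) and (b) for $G$, and Lemma~\ref{poly}, the ring
$H_*(G)$ agrees with the polynomial ring $\HH^{k-1}$ in degrees less than $2n$. Let
$B$ be the fibre of $X\to X_1$. Then $\Omega^2B\simeq G$, and Theorem~\ref{twice}
applies to $B$.

Choose a basis $r_1,\dots,r_m$ of $R_{1-k}$, and let $f=\sum r_iy_i$. The map
$P^m\times B\to X$ given by $(z,b)\mapsto\mu(f\,z,b)$ is an isomorphism on homotopy
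groups, as we see from its character. Both sides are connected and truncated, so it
is an equivalence. Its restriction to $B$ is the inclusion, by
Lemma~\ref{detect}(a). So Theorem~\ref{twice} and Lemma~\ref{uct}(b) show that $X$
is $n$-even, that $H_{2d}(X)$ has the same rank as $\HH_d$ for $d\le n$, and that
\begin{equation}\label{split}
\sigma^2:QH_{2d}(G)\to H_{2d+2}(X)\quad\text{is split injective for }1\le d\le n.
\end{equation}

Now we prove (b). In degree $1$, the map $\rho$ is an isomorphism by the Hurewicz
theorem. In degrees $2\le d\le n$, the primitives of $\HH_d$ are the image under
$\sigma^2$ of $Q\HH^{k-1}_{d-1}\cong QH_{2d-2}(G)$, by Lemma~\ref{primitives}. So
$\rho$ is split injective on them, by \eqref{split} and Lemma~\ref{loop}. Hence
there are integral cohomology classes on $X$ that pull back to functionals $c_i$ as
in Lemma~\ref{dual}. Pullback along $\rho$ preserves products, so
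$H^{2d}(X)\to\Hom(\HH_d,\Z)$ is surjective for $d\le n$. These groups are free of
the same finite rank, and (b) follows.

Finally we prove (c). Products of coordinates of $\chi_1,\dots,\chi_n$ are pulled
back from $X$, so they vanish on $s$. By Lemma~\ref{poly}, $s$ is primitive. By
Lemma~\ref{primitives}, $s=\sigma^2s'$ for some $s'\in\HH^{k-1}_n$. Then
$\sigma^2\rho(s')=0$, so $\rho(s')$ is decomposable in $H_{2n}(G)$, by
\eqref{split} with $d=n$. By (b) for $G$, we have $\rho(s')=\rho(s'')$ for some
decomposable $s''$. Now (c) for $G$ gives
\[ \chi_{n+1}(s)=\chi_n(s')=\chi_n(s'-s'')\in R_{n+1-k}. \qedhere \]
\end{proof}

\begin{cor}\label{exist}
Every oriented tower extends to an oriented tower of the next height. So oriented
towers of all weights and heights exist.
\end{cor}
\begin{proof}
By Theorem~\ref{towers}(c), $\chi_{n+1}\bmod R$ factors through the finitely
generated subgroup $\rho(\HH_{n+1})$ of the finitely presented group
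$H_{2n+2}(X)$. Its target is divisible, so it extends to the whole group. By
Lemma~\ref{uct}(a) the extension is given by a map $\varphi_{n+1}$. For each test
series $f$ we then have $f^*\varphi_{n+1}=\chi_{n+1}(f)\bmod R$, so $f$ lifts with
the right character.
\end{proof}

For $R=L$ and $0\le m<k$, a tower of weight $k$ and height $k+m$ is
$(2k-1)$-connected and $(4k-2)$-truncated. From there on it can be delooped
uniquely, any number of times, by \cite{warn}. So the construction of this section
carries us as far as the stable range.

\section{Applications}

Our towers exist only merely, and without choice we cannot assemble them into one
type. We therefore define our cohomology theories by an explicit formula, and use
the towers only to prove propositions about them.

\subsection{Inverting the Bott element}

Let $Z$ be a pointed connected type with a multiplication that is unital,
associative and commutative up to mere equality, and let $\iota:P\to Z$ be a
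pointed map. For a finite complex $Y$, the stable classes of maps from suspensions
and desuspensions of $Y_+$ to $Z_+$ form a graded-commutative ring, under smash
product followed by multiplication. Each $z:Y\to Z$ gives an element $[z]$ of
degree $0$, and $[zz']=[z][z']$. The class $[\iota t]-1$ on $S^2$ is reduced, so it
defines an element $\beta$ of the second stable homotopy group of $Z_+$. Let
$h^*(Y)$ be the result of inverting $\beta$. This is a multiplicative cohomology
theory on finite complexes, and we write $h_j\coloneqq h^{-j}(1)$.

We can represent it by a type. The splitting $\Sigma(S^2_+)\simeq S^3\vee S^1$
gives an explicit map $S^3\to\Sigma(Z_+)$ representing $\beta$. Multiplying by it
gives a map $\Sigma^3(Z_+)\to\Sigma(Z_+)$, and hence a pointed map
$\Phi\to\Omega^2\Phi$, where $\Phi\coloneqq\colim_i\Omega^i\Sigma^i(Z_+)$. By
repeatedly applying $\Omega^2$ to this map, we define
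\[ \EE(Z)\coloneqq\colim(\Phi\to\Omega^2\Phi\to\Omega^4\Phi\to\cdots). \]
Sequential colimits commute with identity types \cite{colimits}, and so with maps
out of finite complexes. Thus we have $\EE(Z)\simeq\Omega^2\EE(Z)$, the type
$\EE(Z)$ represents $h^0$, and $\pi_j\EE(Z)\cong h_j$.

For $x:Y\to P$, put $y(x)\coloneqq\beta^{-1}([\iota x]-1)\in h^2(Y)$. The class
$y(t)$ is the double suspension of $1$. In other words, $y$ is a complex
orientation. If $Y$ is $n$-even and $1\le d\le n$, we have natural exact sequences
\[ H^{2d}(Y;h_{2d-j})\to h^j(Y^{(d)})\to h^j(Y^{(d-1)})\to H^{2d}(Y;h_{2d-j-1}). \]
Call $Y$ \emph{split} if the last map is always zero. Then the first map is
injective, so a class on $Y^{(d)}$ that vanishes on $Y^{(d-1)}$ has a well-defined
\emph{leading term} in $H^{2d}$. Every element of $H^{2d}$ is the leading term of a
class that extends to $Y^{(n)}$.

\begin{lemma}\label{splitting}
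Let $T$ be a finite product of copies of $P$ and $S^2$, with coordinates $x_i$, and
put $y_i\coloneqq y(x_i)$. Then $T$ is split, and $y^I$ has leading term $x^I$. If
$Y$ is $n$-even and $T\to Y$ is surjective on homology in degrees at most $2n$,
then $Y$ is split and $h^*(Y^{(n)})\to h^*(T^{(n)})$ is injective.
\end{lemma}
\begin{proof}
Let $|I|=d$. The class $y^I$ is pulled back from $y\wedge\dots\wedge y$ along a map
$T^{(n)}\to(P^{(n)})^{\wedge d}$. On $T^{(d)}$, this map lifts to the bottom cell
$S^{2d}$, where $y\wedge\dots\wedge y$ is the suspension of $1$. The lift is null
on $T^{(d-1)}$, and its degrees on the $2d$-cells represent $x^I$. So on $T^{(d)}$
the class $y^I$ is the image of $x^I$. By induction on $d$, the module
$h^*(T^{(d)})$ is spanned by such monomials. They extend to $T^{(n)}$, so $T$ is
split.

For $d\le n$, the map $H^{2d}(Y;M)\to H^{2d}(T;M)$ is injective for every $M$. The
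claims about $Y$ follow by comparing the exact sequences and inducting on $d$.
\end{proof}

In particular, $h^*((P^N)^{(n)})$ is the polynomial ring $h_*[y_1,\dots,y_N]$
modulo the monomials of order greater than $n$. So there is a unique formal group
law $F_h$ over $h_*$ with $y(x_1+x_2)=F_h(y_1,y_2)$ on all skeleta.

\subsection{Comparison with towers}

Suppose that $(R,F)$ is admissible, and that we have a ring map $R\to h_*$ sending
$R_j$ to $h_{2j}$ and $F$ to $F_h$. The next two results adapt an idea of Gepner
and Snaith \cite{gs}: we use the splitting principle to map into Snaith's
construction, and then show that the tautological class is in the image.

\begin{lemma}\label{theta}
For an oriented tower $X$ of weight $k$ and height $n$, there is a reduced class
$\theta\in h^{2k}(X^{(n)})$ with $f^*\theta=f(y_1,\dots,y_N)$ for every test series
$f$. For $1\le d\le n$, the map $\pi_{2d}X\to h_{2d-2k}$ given by pulling back
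$\theta$ is the given map on $R_{d-k}$.
\end{lemma}
\begin{proof}
By Theorem~\ref{towers}(b), finitely many test series suffice to generate the
homology of $X$ in degrees at most $2n$. Their sum, in disjoint variables, is a
single map $P^N\to X$ that is surjective in these degrees. So $X$ is split.

Start from $\theta=0$, and suppose that $f(y)-f^*\theta$ vanishes on
$(P^N)^{(d-1)}$ for all $f$. Let $\delta_f\in H^{2d}(P^N;h_{2d-2k})$ be its leading
term. Since $F$ maps to $F_h$, we have $\delta_{\lambda^*f}=\lambda^*\delta_f$. So
$\delta$ is a homomorphism on $\HH_d\cong H_{2d}(X)$, that is, a class in
$H^{2d}(X;h_{2d-2k})$. Add to $\theta$ a class with this leading term. Then the
equations hold on $(P^N)^{(d)}$, and after $n$ steps we are done.

Now let $r\in R_{d-k}\cong\pi_{2d}X$. The composite $(S^2)^d\to S^{2d}\to X$ is the
restriction of $r\,y_1\cdots y_d$, by Lemma~\ref{detect}(a). So $\theta$ pulls back
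to $r\,y_1\cdots y_d$ on $(S^2)^d$, and Lemma~\ref{splitting} gives the second
claim.
\end{proof}

Write $\iota_N:P^N\to Z$ for the product of $N$ copies of $\iota$.

\begin{theorem}\label{compare}
Suppose that for every $n$, the type $Z$ is $n$-even and there is an $N$ such that
$\iota_N^*$ identifies $H^*(Z)$, in degrees at most $2n$, with the symmetric
polynomials in $x_1,\dots,x_N$. Then $h_*$ vanishes in odd degrees, and is generated
as a ring by $\beta^{\pm1}$ and the image of $R$.
\end{theorem}
\begin{proof}
Let $\alpha\in h_m$. We are free to multiply it by powers of $\beta$. So we may
assume that $m\ge0$ and that $\alpha$ is a stable map $S^m\to Z_+$. Stably $Z_+$ is
$Z\vee S^0$, and the projection to $S^0$ is a ring map that kills $\beta$. So we may
also assume that $\alpha$ factors through the summand $Z$, whose inclusion is
$\tau\coloneqq[\id]-1$. Thus there are $j\ge1$ and a map
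\[ a:S^{m+2j}\to W\coloneqq S^{2j}\wedge Z\qquad\text{with}\qquad
\alpha=a^*\Sigma^{2j}\tau. \]
Choose $n$ with $2n\ge m+2j$, so that $a$ lifts to $W^{(n)}$, and choose $N$ for
this $n$. Then $T\coloneqq(S^2)^j\times P^N$ maps onto the homology of $W$ in
degrees at most $2n$. Since $[\iota_N]=\prod(1+\beta y_i)$, the pullback of
$\Sigma^{2j}\tau$ to $T^{(n)}$ is
\[ \sum_{i=1}^N\beta^if_i,\qquad
f_i\coloneqq y'_1\cdots y'_j\,e_i(y_1,\dots,y_N). \]
Here the $y'$ belong to the factors $S^2$, and $e_i$ is the $i$th elementary
symmetric polynomial.

Regard $f_i$ as a test series of weight $i+j$. By Corollary~\ref{exist}, there is an
oriented tower $X^i$ of this weight and of height $n$. Let $\theta_i$ be its class
from Lemma~\ref{theta}. The restriction of $f_i:P^{j+N}\to X^i$ to $T$ has character
\[ t_1\cdots t_j\,e_i(\exp x_1,\dots,\exp x_N). \]
This is symmetric in $x_1,\dots,x_N$, so it is pulled back from $W$. By
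Lemma~\ref{detect}, the restriction of $f_i$ factors through a map $w_i:W\to X^i$.

The classes $\Sigma^{2j}\tau$ and $\sum\beta^iw_i^*\theta_i$ now agree on $T^{(n)}$.
By Lemma~\ref{splitting} they agree on $W^{(n)}$. Hence
\[ \alpha=\sum_{i=1}^N\beta^i\,(w_ia)^*\theta_i. \]
If $m$ is odd, each $w_ia\in\pi_{m+2j}X^i$ is zero. If $m$ is even, each
$(w_ia)^*\theta_i$ is in the image of $R$, by Lemma~\ref{theta}.
\end{proof}

For the opposite bound we use homology. Put $g_i\coloneqq\iota_*\gamma_i$. Sending a
stable map to the map it induces on homology gives natural ring maps
\begin{equation}\label{hurewicz}
h^*(Y)\to H^*(Y)\otimes H_*(Z)[g_1^{-1}],
\end{equation}
where $Y$ ranges over the skeleta of the $P^N$. They send $\beta$ to $g_1$, and
$y(x)$ to $\sum_{i\ge1}(g_i/g_1)x^i$. So this series is the exponential of the image
of $F_h$.

\subsection{$\boldsymbol{\BU}$}

We first take $Z=P$ and $\iota=\id$, and put $\KU\coloneqq\EE(P)$. Let $\BU$ be the
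component of its base point. Composition of loops makes $\BU$ an associative and
commutative H-space, and its multiplication induces addition in $h^0$. The map
$\Sigma P\to\Sigma(P_+)$ representing $[\id]-1$ gives a pointed map
$\iota_\BU:P\to\BU$.

\begin{cor}\label{bu}
We have $\pi_*\KU\cong\Z[\beta^{\pm1}]$. The type $\BU$ is simply connected and of
finite type, and $H_*(\BU)$ is the polynomial ring on the classes
$(\iota_\BU)_*\gamma_d$ for $d\ge1$.
\end{cor}
\begin{proof}
Since $[x_1+x_2]=[x_1][x_2]$, the law $F_h$ is $y_1+y_2+\beta y_1y_2$. So we may take
$R=\Z[\beta^{\pm1}]$, which is admissible. The map $R\to h_*$ is surjective by
Theorem~\ref{compare}, with $N=1$. It is injective by \eqref{hurewicz}, since
$H_*(P)[g_1^{-1}]=\Q[g_1^{\pm1}]$.

Let $X$ be an oriented tower of weight $0$ and height $n$. By Lemma~\ref{theta}, the
map $\theta:X^{(n)}\to\BU$ is an isomorphism on homotopy groups in degrees at most
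$2n$, and hence on homology in these degrees. As $n$ is arbitrary, $\BU$ is of finite
type. The isomorphism $\theta_*\rho$ sends $f_*u$ to $f(y)_*u$, so it is
multiplicative. Thus $H_*(\BU)\cong\HH^0$ as rings. By Lemma~\ref{poly} this ring is
polynomial, with indecomposables $\Gamma^0_d$ in degree $d$. That group is generated
by $\beta b_d$, which corresponds to $(\beta y)_*\gamma_d=(\iota_\BU)_*\gamma_d$.
\end{proof}

\subsection{$\boldsymbol{\MUP}$}

We now take $Z=\BU$ and $\iota=\iota_\BU$, and define
\[ \MUP\coloneqq\EE(\BU). \]
This is a closed term, with a specified equivalence $\MUP\simeq\Omega^2\MUP$. In the
simplicial model it is the infinite loop space of periodic complex cobordism, by
Snaith's theorems \cite{snaith79,snaith81}.

\begin{theorem}\label{main}
The map classifying the formal group law of $\MUP$ extends to an isomorphism of
graded rings $L[\beta^{\pm1}]\cong\pi_*\MUP$. In particular, $\pi_0\MUP$ is the
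Lazard ring and $\pi_1\MUP=0$.
\end{theorem}
\begin{proof}
By Corollary~\ref{bu}, $H_*(\BU)=\Z[g_1,g_2,\dots]$, and $\iota_N$ sends $\gamma_I$
to the product of the $g_{I_i}$, where $g_0=1$. Dually, $\iota_N^*$ identifies
$H^*(\BU)$ with the symmetric polynomials in degrees at most $2N$. The universal law
is admissible by Lemma~\ref{admissible}. So Theorem~\ref{compare} shows that
$L[\beta^{\pm1}]\to h_*$ is surjective.

Compose this map with \eqref{hurewicz}. Rationally, the composite sends
$\varepsilon_i$ to $g_i/g_1$ for $i\ge2$, and $\beta$ to $g_1$. These elements are
algebraically independent, and $L$ embeds in
$\Q[\varepsilon_2,\varepsilon_3,\dots]$. So the map is also injective.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{twice} plays the part here that the stabilisation theorem plays in
\cite{warn}, with a hypothesis on homology in place of one on connectivity and
truncation. We lose uniqueness of deloopings, and the formal group law makes up for
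this by prescribing each $k$-invariant on the classes that come from products of
copies of $\K(\Z,2)$. Our towers can also be compared with Priddy's construction of
the Brown--Peterson spectrum by attaching cells \cite{priddy}, whose correctness is
proved using prior knowledge of that spectrum.

We have constructed the periodic theory, with products on the cohomology of finite
complexes. We make no claim about higher coherence of these products, and we have not
constructed the connective theory as a single type. The arguments have not been
formalised.

With Theorem~\ref{main} in hand, the natural next steps are Landweber's exact functor
theorem, which would give elliptic cohomology and Morava $E$-theory, and the
Adams--Novikov spectral sequence.

\end{document}
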